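\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Tunnels and circle-valued Morse maps]
{The tunnel number bound for the Morse-Novikov number,
without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A. Pajitnov states that the Morse-Novikov number of a link
$L$ in $S^3$ is at most twice its tunnel number $t(L)$. We prove this by
writing down a circle-valued Morse map with exactly $2t(L)$ critical
points. No cancellation of critical points is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $L\subset S^3$ is a non-empty link with an arbitrary
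orientation, $N(L)$ is a closed tubular neighbourhood of it, and
$C_L=\overline{S^3\setminus N(L)}$ is its exterior. We regard $S^1$ and
$D^2$ as the unit circle and the unit disc in $\CC$. Two invariants of $L$
will be compared.

\medskip
{\it A. Tunnel number.}
Take disjoint arcs $\gamma_1,\ldots,\gamma_t$ in $S^3$ which meet $L$
exactly in their endpoints. They form a {\it tunnel system} if the
exterior of the graph $L\cup\gamma_1\cup\ldots\cup\gamma_t$ is a
handlebody. The least size of such a system is the {\it tunnel number}
$t(L)$ of B. Clark \cite{Clark}.

\medskip
{\it B. Morse-Novikov number.}
Call a Morse map $f:C_L\to S^1$ {\it regular} if there is a framing
$\phi:L\times D^2\to N(L)$, compatible with the orientations, such that
$$
f(\phi(l,z))=z \qquad\text{for all } l\in L,\ z\in S^1.
$$
Write $m_r(f)$ for the number of its critical points of index $r$. The
{\it Morse-Novikov number} $\MN(L)$ of A. Pajitnov, L. Rudolph and
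C. Weber \cite{PRW} is the minimum of $\sum_r m_r(f)$ over the regular
Morse maps.

\medskip
The inequality $\MN(L)\leq 2t(L)$ is due to A. Pajitnov \cite{P}. His
proof has two stages. First a real-valued Morse function is perturbed to
a regular Morse map with $2t(L)+2$ critical points. Then the local maximum
of this map is cancelled against a critical point of index $2$, by an
elimination procedure for which the reader is referred to \cite{PRW}.
H. Endo and A. Pajitnov \cite{EP} applied the same argument to $2$-knots,
and L. Chen, H. Endo and A. Pajitnov \cite{CEP} extended it to other
manifolds and cohomology classes. A different proof was given by K. Baker
and F. Manjarrez-Guti\'errez \cite[Theorem 5.4]{BM}, within the theory of
sutured manifolds and their circular Heegaard splittings.

\subsection{Main result}

We prove Pajitnov's theorem in the following form.

\begin{theo}\label{t:main}
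Every link $L$ in $S^3$ has a regular Morse map $f:C_L\to S^1$ with
$m_0(f)=m_3(f)=0$ and $m_1(f)=m_2(f)=t(L)$. In particular,
$$
\MN(L)\leq 2t(L).
$$
\end{theo}

We keep the perturbation from \cite{P}, but apply it to a function whose
minimum is attained along a {\it circle} having non-zero linking number
with $L$. The perturbed map turns at constant non-zero speed along this
circle, so no critical point appears there. The second stage of the
original proof is thus removed altogether.

The only input from Morse theory is the usual passage from handles to
functions, which is also the starting point of \cite{P}
(see J. Milnor \cite[Lemma 3.7 and Theorem 3.12]{Milnor}):

\begin{itemize}
\item[$(*)$] {\it Let $g$ be a smooth function on a compact manifold $X$,
having $\partial X$ as its highest level, and let this level be regular.
If $Y$ is obtained from $X$ by attaching a collar and then handles, then
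$g$ extends smoothly to $Y$ so that $\partial Y$ is a regular level and
the new critical points are non-degenerate, one of index $r$ for each
$r$-handle.}
\end{itemize}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Put $t=t(L)$. The oriented meridians form a basis of $H_1(C_L)$, so there
is a smooth map $h_0:C_L\to S^1$ of degree $1$ on each of them. By
twisting along the meridians, choose the framing $\phi$ so that $h_0$ has
degree $0$ on each component of $\phi(L\times\{1\})$.

\medskip
{\it 1) A real function $g$.}
Let $H$ be the handlebody given by a system of $t$ tunnels. Filling the
tunnels back in, we obtain $C_L$ from $H$ by attaching $t$ two-handles.
Since $\chi(C_L)=0$, we have $\chi(H)=-t$, so $H$ is a ball with $t+1$
one-handles. Each of these handles forms a solid torus with the ball. The
cores of these $t+1$ solid tori generate $H_1(H)$, hence also $H_1(C_L)$.
Therefore $h_0$ has degree $k\neq 0$ on one of the cores. Shrink the
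corresponding solid torus slightly into the interior, and denote the
result by $V=S^1\times D^2$, with coordinates $(u,w)$.

Now $C_L$ is obtained from $V$ by attaching a collar, $t$ one-handles and
$t$ two-handles. Extend the function $|w|^2$ by $(*)$ and subtract a
constant $c$. We get a function $g:C_L\to\RR$ with
$$
g=0 \ \text{ on } \partial C_L, \qquad g(u,w)=|w|^2-c \ \text{ on } V.
$$
Outside $V$ it has $2t$ critical points, all interior and non-degenerate,
$t$ of index $1$ and $t$ of index $2$. Let $B$ be a union of $2t$ disjoint
closed balls centred at these points and missing $V\cup\partial C_L$.

\medskip
{\it 2) A circle-valued map $h$.}
On the disjoint union $A=\partial C_L\cup V\cup B$ put
$$
h(\phi(l,z))=z \ \text{ on } \partial C_L,\qquad
h(u,w)=u^k \ \text{ on } V,\qquad
h=1 \ \text{ on } B.
$$
The maps $h$ and $h_0$ have the same degree on every loop in $A$, so
$h=h_0e^{i\psi}$ for a smooth function $\psi:A\to\RR$. Extending $\psi$
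smoothly to $C_L$, we extend $h$ to a smooth map $C_L\to S^1$.

\medskip
{\it 3) The Morse map.}
For $\lambda>0$ define
$$
f=h\,e^{i\lambda g}:C_L\to S^1.
$$
On $\partial C_L$ we have $f=h$, which is the required boundary condition.
It remains to find the critical points of $f$.
\begin{itemize}
\item On $V$ we have $f(u,w)=u^ke^{i\lambda(|w|^2-c)}$. Since $k\neq0$,
the derivative along the factor $S^1$ vanishes nowhere.
\item On $B$ we have $f=e^{i\lambda g}$. Here $f$ has the same $2t$
non-degenerate critical points as $g$, with the same indices.
\item On the compact set $Q=\overline{C_L\setminus(V\cup B)}$ the form
$dg$ has no zeros. Let $d\theta$ be the angular form of $S^1$, fix a
Riemannian metric, and take $\lambda>\max_Q\big(|h^*d\theta|/|dg|\big)$.
Then $f^*d\theta=h^*d\theta+\lambda\,dg$ has no zeros on $Q$.
\end{itemize}
So $f$ is a regular Morse map with $t$ critical points of index $1$, $t$
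of index $2$, and no others. \qed

\section{An example, and further remarks}

Let $L$ be a non-fibred link with $t(L)=1$, for instance the knot $5_2$.
Any regular Morse map of $C_L$ has critical points, and their number is
even because $\chi(C_L)=0$. Hence the map $he^{i\lambda g}$, which has
two, is already minimal.

One can see where the two extra critical points in \cite{P} come from. A
real function on a circle must have a minimum and a maximum, so perturbing
$g$ to a real Morse function costs two critical points near the core of
$V$. A map from that circle to $S^1$ of non-zero degree can be taken to be
a covering, and costs none. We do not need $k=\pm1$, and for this reason
no handle slides are needed to find $V$.

The separate devices used above are classical. The solid torus $V$ is a
round $0$-handle in the sense of D. Asimov \cite{Asimov}, and its core is
a non-degenerate critical manifold in the sense of R. Bott \cite{Bott}.
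Perturbing a Morse form without changing it near its zeros is standard;
see D. Cooper and S. Tillmann \cite[Lemma 12]{CT}. The choice of $V$ has a
familiar algebraic counterpart, used for example in \cite{CEP}: if a class
$\xi$ is non-zero on a generator $b$ of the fundamental group, then $1-b$
is invertible in the Novikov ring of $\xi$.

\section{A generalization}

The same three steps give a proof without cancellation of the following
statement, a handle-by-handle form of the upper bound in \cite{CEP}.

\begin{prop}
Let $M$ be a compact manifold of dimension $n\geq3$, built from one ball
by attaching $a_r$ handles of index $r$, for $r=1,\ldots,n$ in turn. Let
$\xi\in H^1(M;\ZZ)$ be non-zero, and let $\pi:\partial M\to S^1$ be a
fibration representing $\xi|_{\partial M}$. Then $\pi$ extends to a Morse
map $f:M\to S^1$ in the class $\xi$ with
$$
m_0(f)=0,\qquad m_1(f)=a_1-1,\qquad m_r(f)=a_r\quad (r\geq2).
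$$
\end{prop}

\begin{proof}
Let $h_0:M\to S^1$ be a smooth map representing $\xi$. The loops given by
the one-handles generate $H_1(M)$, so $h_0$ has degree $k\neq0$ on one of
them. The ball and this handle, slightly shrunk, form the unit disc bundle
$V$ of a Euclidean vector bundle over $S^1$. Let $u$ denote the projection
to $S^1$ and $|w|$ the norm in the fibres; these are defined even if the
bundle is non-orientable. Extend $|w|^2$ over the remaining handles by
$(*)$, and continue as in Section \ref{s:proof}, with $h=\pi$ on
$\partial M$. The resulting map $f=h_0e^{i(\psi+\lambda g)}$ is homotopic
to $h_0$, and has one critical point of index $r$ for each remaining
$r$-handle.
\end{proof}

\end{document}
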